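\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\fgu}{_{fg}\text{-}\mathcal U}
\newcommand{\wM}{\widetilde M}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
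\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Local cohomology and homology decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Notbohm characterized the depth of a finitely generated unstable module over a noetherian unstable algebra by means of its algebraic centralizer decomposition. We extend this from the depth to every local cohomology module. The higher limits of the decomposition embed in local cohomology, and the quotient is the inverse limit of the local cohomology of the centralizers. Like Notbohm's theorem, this description is circular in the presence of a center, for instance for the cohomology of a $p$-group. We remove the circularity by proving a Hochster formula for all such modules. It implies that the Hilbert function of each local cohomology module is quasi-polynomial in all negative degrees. We give applications to group cohomology, equivariant cohomology and polynomial invariants.
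\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The centralizer decomposition of Jackowski and McClure \cite{jm} recovers the mod-$p$ cohomology of the classifying space of a compact Lie group from the centralizers of its non-trivial elementary abelian $p$-subgroups. Dwyer and Wilkerson \cite{dwdec} gave it a purely algebraic form.

Let $A$ be a connected noetherian unstable algebra over the Steenrod algebra, with augmentation ideal $\m$. Let $M$ be an unstable $A$-module which is finitely generated over $A$. The subgroups are replaced by the objects $(E,\phi)$ of Rector's category $\CF(A)$, and the centralizers by components $M(\phi)$ of Lannes' $T$-functor. These components form a functor $\Phi_M$. We write $L^{-1}(M)$ and $L^0(M)$ for the kernel and the cokernel of $M\to\lim_{\CF(A)}\Phi_M$, and $L^j(M)=\lim^j_{\CF(A)}\Phi_M$ for $j\geq1$. Henn \cite{henn} proved that these modules are finite. Notbohm \cite[Theorem 4.1]{not} proved that
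$$
\depth M\geq r\iff
\begin{cases}
\depth M(\phi)\geq r&\text{for all }(E,\phi)\in\CF(A),\text{ and}\\
L^j(M)=0&\text{for }j\leq r-2.
\end{cases}
$$

The depth is the least $i$ with $H^i_\m(M)\neq0$, so this theorem concerns an initial range in which local cohomology vanishes. Our first result (Theorem \ref{main}) holds for every $i$ and needs no vanishing hypothesis. There is a natural exact sequence
\begin{equation}\label{introseq}
0\lra L^{i-1}(M)\lra H^i_\m(M)\lra\lim{}_{\CF(A)}\,H^i_\m(\Phi_M)\lra0,
\end{equation}
and all higher limits of $H^i_\m(\Phi_M)$ vanish. Moreover, $H^i_\m(M)=0$ if and only if $L^{i-1}(M)=0$ and $H^i_\m(M(\phi))=0$ for all $(E,\phi)$ (Corollary \ref{vanishing}). Notbohm's theorem follows by letting $i$ run from $0$ to $r-1$.

Both results are circular when $M$ itself occurs among the $M(\phi)$, as it does for the cohomology of a non-trivial $p$-group. The central subgroups cannot simply be discarded. The counterexample to Carlson's conjecture in \cite{dai} is a $2$-group whose cohomology has depth two, while all centralizers of subgroups of rank two have depth at least three. Nor does \eqref{introseq} remain true relative to the center (Example \ref{dihedral}).

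Our second result (Theorem \ref{hochster}) overcomes this by a finite free base change. It replaces $M$ by a module $\wM$ over the cohomology $H^V$ of an elementary abelian $p$-group $V$. Such a base change always exists, and additively $\wM$ is a sum of shifted copies of $M$. We show that $H^i_\m(\wM)$ has a natural filtration with associated graded module
\begin{equation}\label{introhoch}
\bigoplus_{E\subset V}H^{\rk E}_\m(H^E)\otimes\Lambda_E^{\,i-\rk E}(\wM).
\end{equation}
The $\Lambda^j_E(\wM)$ are finite modules obtained from higher limits of centralizers, and no local cohomology enters their definition. Thus \eqref{introhoch} determines the dimension of every $H^i_\m(M)$ in every degree, whether or not there is a center.

\begin{exa}(Stanley-Reisner algebras)
Notbohm decomposes a face ring by the stars of the faces, and obtains the reduced cohomology of the simplicial complex as the obstruction groups \cite[Theorem 7.2]{not}. By Hochster's formula \cite[\S5.3]{bh}, these groups form the degree zero part of local cohomology, and the rest is assembled from the links. Takayama \cite{tak} extended that formula to monomial ideals. Both formulas depend on a multigrading. In \eqref{introhoch} the Steenrod operations take its place, and arbitrary subgroups of $V$ take the place of the faces.
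\end{exa}

\begin{exa}(group cohomology)
For a compact Lie group $G$, the module $H^i_\m(H^*(BG))$ vanishes exactly when it vanishes for all centralizers. Its dimension in degree $-k$ is a quasi-polynomial in $k$ for all $k\geq1$, and not only for large $k$. If $G\subset U(n)$ and the module is non-zero, then it is non-zero in some degree $\geq-i(2n-i+1)$ (Theorem \ref{groups}). The last two statements have content for $p$-groups as well. For actions on manifolds we obtain a sharp range in which the higher limits vanish (Theorem \ref{effective}).
\end{exa}

\begin{exa}(polynomial invariants)
The same kind of statement holds for rings of invariants over $\fp$, with pointwise stabilizers in place of centralizers (Theorem \ref{invariants}).
\end{exa}

The main step is to apply the acyclicity lemma of Peskine and Szpiro \cite{ps} to the duals of the local cohomology modules of the centralizers, arranged in Oliver's Steinberg complex \cite{oliver}. The base change goes back to Quillen \cite{quillen}. The depth estimate we need is a variant of the coaction argument of Broto and Henn \cite{brhe}, which Heard \cite{heard} carried over to unstable algebras.

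The closest earlier work, apart from \cite{not}, is the following. For $p=2$, Bourguiba, Lannes, Schwartz and Zarati \cite{blsz} characterize free modules and syzygies over $H^V$ by a complex built from derived functors of the finite part. These functors are the counterparts of our $\Lambda^j_E$. For spaces with a torus or $p$-torus action, Allday, Franz and Puppe \cite{afp} and Cameron \cite{cameron} express Ext groups and local cohomology through complexes coming from the orbit filtration. Puthenpurakal \cite{puth} uses Steenrod operations on local cohomology to study annihilators, depth and Serre's conditions. Our Corollary \ref{degrees} is an analogue of a theorem of Kummini and Murai \cite{km} on monomial ideals.

Section \ref{seckey} contains the homological algebra. Section \ref{sect} treats modules over $H^V$, and Section \ref{secmain} proves the two main theorems. The applications follow in Sections \ref{secgroups} and \ref{secinv}.

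\section{The key lemma}\label{seckey}

Let $R$ be a graded polynomial algebra over a field, on $n$ generators of positive degree. For a finitely generated graded $R$-module $N$ let $\omega^i(N)$ be the graded dual of $H^i_\m(N)$. By local duality it is naturally isomorphic, up to a shift, to $\Ext_R^{n-i}(N,R)$. In particular it is finitely generated.

We use the same notation over any connected noetherian graded commutative algebra. Local cohomology, depth and Krull dimension are unchanged by restriction along a finite map. The zero module has depth $\infty$ and dimension $-\infty$. Our reference for these matters is \cite{bh}.

\begin{lem}\label{key}
Let $C=(C^0\to\dots\to C^t)$ be a complex of finitely generated graded $R$-modules and let $z\geq0$. Suppose that, for all $i$,
\begin{enumerate}
\item[(a)] $\depth\omega^i(C^s)\geq z+s$ for all $s$;
\item[(b)] the homology of the complex $\omega^i(C^t)\to\dots\to\omega^i(C^0)$ has dimension $\leq z$;
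\item[(c)] $H^i(C)$ is zero or Cohen-Macaulay of dimension $z$.
\end{enumerate}
Then, for every $i$, there is a natural exact sequence
$$
0\to H^z_\m(H^{i-z}(C))\to H^i_\m(C^0)\to H^i_\m(C^1)\to\dots\to H^i_\m(C^t)\to0 .
$$
\end{lem}

\begin{proof}
Fix $i$ and put $X_s=\omega^i(C^s)$. Suppose that $\bigoplus_{s\geq1}H_s(X)\neq0$, and let $\q$ be a minimal prime of its support. By (b), $\dim R/\q\leq z$. Projective dimension does not increase under localization, so the Auslander-Buchsbaum formula and (a) give
$$
\depth\,(X_s)_\q\geq\depth X_s-\dim R/\q\geq s.
$$
The modules $H_s(X_\q)$, $s\geq1$, have finite length. The acyclicity lemma \cite[Lemme 1.8]{ps} states that a bounded complex of finitely generated modules over a noetherian local ring with these two properties has no homology in positive degrees. This contradicts the choice of $\q$. Dualizing, we see that $H^i_\m(C^\bullet)$ is exact in all positions $s\geq1$.

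Now tensor $C$ with the \v Cech complex computing local cohomology. One spectral sequence of this bounded double complex has $E_2$-terms $H^s(H^i_\m(C^\bullet))$, which vanish for $s\neq0$. The other has $E_2$-terms $H^a_\m(H^j(C))$, which vanish for $a\neq z$ by (c). Hence the $i$-th cohomology of the total complex is isomorphic both to the kernel of $H^i_\m(C^0)\to H^i_\m(C^1)$ and to $H^z_\m(H^{i-z}(C))$.
\end{proof}

We will apply the lemma to short complexes computing higher limits. In the rest of this section functors take values in modules over an $\fp$-algebra.

For a non-trivial elementary abelian $p$-group $U$, the Steinberg module $\St_U$ is the reduced mod-$p$ homology, in degree $\rk U-2$, of the poset of proper non-trivial subgroups. It is projective over $\fp[\Gl(U)]$. We put $\St_0=\fp$. Let $\CI$ be the category of the groups $E_s=(\Z/p)^s$, $s\geq0$, and monomorphisms, and let $\CI^\times$ be the full subcategory of non-trivial groups. The next lemma is essentially due to Oliver \cite{oliver}.

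\begin{lem}\label{steinberg}
{\rm(i)} For a functor $F$ on $\CI$ there is a natural complex $K(F)$ with
$$K^s(F)=\Hom_{\Gl(E_s)}(\St_{E_s},F(E_s)).$$
Its groups $H^0$ and $H^1$ are the kernel and the cokernel of $F(0)\to\lim_{\CI^\times}F$, and $H^{j+1}=\lim^j_{\CI^\times}F$ for $j\geq1$. The term $K^s(F)$ is a direct summand of a finite sum of copies of $F(E_s)$.

{\rm(ii)} Let $E\subset V$ be elementary abelian $p$-groups. For a functor $F$ on the poset of subgroups $E\subset U\subset V$ there is a natural complex $K_E(F)$ with
$$K_E^s(F)=\bigoplus_{\rk U/E=s}\Hom(\St_{U/E},F(U)).$$
Its cohomology is described as in {\rm(i)}, with $F(E)\to\lim_{U\supsetneq E}F$ in place of $F(0)\to\lim_{\CI^\times}F$.

{\rm(iii)} Both constructions commute with additive functors applied to the values of $F$.
\end{lem}

\begin{proof}
Put $P_s(U)=\bigoplus\St_W$, summed over the subgroups $W\subset U$ of rank $s$. For $U\neq0$, filter the contractible poset of non-trivial subgroups of $U$ by rank. The Solomon-Tits theorem then gives the Lusztig complex \cite{lusztig}
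$$\dots\to P_2(U)\to P_1(U)\to P_0(U)=\fp\to0,$$
which is exact and natural for monomorphisms.

We have $P_s=\fp[\Hom_\CI(E_s,-)]\otimes_{\Gl(E_s)}\St_{E_s}$. Since $\St_{E_s}$ is projective, $P_s$ is a summand of a finite sum of representable functors. So $P_{\geq1}$ is a projective resolution of the constant functor on $\CI^\times$, and $K(F)=\Hom(P_\bullet,F)$ satisfies (i).

For (ii) use the functors $U\mapsto P_s(U/E)$, which are finite sums of representable functors on the poset. Statement (iii) follows from these descriptions of the $P_s$ and Yoneda's lemma.
\end{proof}

We also need two standard ways of changing the index category.

\begin{lem}\label{change}
{\rm(i)} Let $X$ be a contravariant functor from $\CD$ to finite sets. Let $\CC$ be the category of pairs $(d,x)$ with $x\in X(d)$, whose morphisms $(d,x)\to(d',x')$ are the $j:d\to d'$ with $j^*x'=x$. For a functor $F$ on $\CC$ put $\widehat F(d)=\bigoplus_{x}F(d,x)$. Then $\lim^*_\CC F\cong\lim^*_\CD\widehat F$.

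{\rm(ii)} Suppose that $\sigma:\CC\to\CJ$ has a right adjoint and that $\CJ$ has an initial object $j_0$. Then, for every functor $G$ on $\CJ$, the map $G(j_0)\to\lim_\CC G\sigma$ is an isomorphism and the higher limits of $G\sigma$ vanish.
\end{lem}

\begin{proof}
A chain of morphisms in $\CC$ is a chain $d_0\to\dots\to d_k$ together with an element of $X(d_k)$. So the standard cochain complexes of $F$ and $\widehat F$ coincide, which proves (i).

In (ii) let $\tau$ be the right adjoint. Then $\tau^*$ is left adjoint to $\sigma^*$, both are exact, and $\tau^*$ preserves the constant functor. Hence $\lim^*_\CC G\sigma\cong\lim^*_\CJ G$. Finally, $\lim_\CJ$ is evaluation at $j_0$.
\end{proof}

\section{Local cohomology and the $T$-functor}\label{sect}

We write $\CK$ for the category of unstable algebras and $H^E=H^*(BE;\fp)$. For a connected noetherian $A\in\CK$ let $A\fgu$ be the category of unstable $A$-modules that are finitely generated over $A$. A map of algebras is \emph{finite} if the target is a finitely generated module over the source. We use the following properties of Lannes' functor; see \cite{lannes}, \cite{schwartz} and \cite{henn}.

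\smallskip\noindent
(T1) The functor $T_E$ is exact, commutes with tensor products, and is covariant in $E$. We have $T_0=\id$ and $T_ET_{E'}=T_{E\oplus E'}$. For $M\in A\fgu$ there is a finite decomposition $T_EM=\bigoplus_\phi M(\phi)$, indexed by the $\CK$-maps $\phi:A\to H^E$. The summand $M(\phi)=T_E(M;\phi)$ is a module over the connected algebra $A(\phi)$. If $\phi$ is finite, then $M(\phi)\in A\fgu$. If $\alpha:B\to A$ is a finite $\CK$-map, then $T_E(M;\psi)=\bigoplus_{\phi\alpha=\psi}M(\phi)$ \cite[Lemma 3.3]{not}.

\smallskip\noindent
(T2) If $\pi:E\to E'$ is surjective and $\phi:A\to H^{E'}$ is finite, then $M(\pi^*\phi)\to M(\phi)$ is an isomorphism.

\smallskip
We recall why (T2) holds. Splitting $\pi$ and replacing $A,M$ by $A(\phi),M(\phi)$, we may assume that $E'=0$. Let $\epsilon=\pi^*\phi$ be the trivial map. Since $T_E(\m;\epsilon)$ lies in positive degrees, $T_E(\m^kM;\epsilon)$ lies in degrees $\geq k$. The module $M/\m^kM$ is finite, so it is unchanged by $T_E(-;\epsilon)$. Hence $M(\epsilon)\to M$ is bijective in degrees $<k$, for every $k$.

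Now fix an elementary abelian $p$-group $V$. The $\CK$-maps $H^V\to H^W$ correspond to the homomorphisms $W\to V$, and each component of $T_WH^V$ is $H^V$. For $N\in H^V\fgu$ and $E\subset V$ let $N(E)\in H^V\fgu$ be the component of $T_EN$ belonging to the inclusion.

Let $R\subset H^V$ be the polynomial algebra generated by the Bocksteins of the classes of degree one. We regard these Bocksteins as linear forms on $V$. Let $S_E\subset R$ be the multiplicative set generated by the forms that do not vanish on $E$.

\smallskip\noindent
(T3) There is an exact functor $\Fix_E$, with values in unstable $H^{V/E}$-modules, such that $N(E)\cong H^V\otimes_{H^{V/E}}\Fix_EN$. This is due to Lannes and Zarati; see \cite[\S1]{blsz}, which treats all primes. A choice of complement to $E$ gives $H^V\cong H^E\otimes H^{V/E}$ and $N(E)\cong H^E\otimes\Fix_EN$.

\smallskip\noindent
(T4) The map $S_E^{-1}N\to S_E^{-1}N(E)$ is an isomorphism. Indeed, Dwyer and Wilkerson \cite{dwsmith} identify $N(E)$ with the largest unstable submodule of $S_E^{-1}N$.

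\smallskip
Let $K_E(N)$ be the complex of Lemma \ref{steinberg}(ii) for the functor $U\mapsto N(U)$, and define
$$
\Lambda_E^j(N)=\Fix_EH^j(K_E(N)).
$$
Thus $\Lambda^0_E(N)$ and $\Lambda^1_E(N)$ are obtained by applying $\Fix_E$ to the kernel and the cokernel of $N(E)\to\lim_{U\supsetneq E}N(U)$. For $j\geq2$ we apply it to $\lim^{j-1}_{U\supsetneq E}N(U)$, and for $j<0$ we get zero. The goal of this section is the following theorem.

\begin{thm}\label{overV}
Let $N\in H^V\fgu$, let $E\subset V$ have rank $z$, and let $i\geq0$.
\begin{enumerate}
\item[(i)] The modules $\Lambda^j_E(N)$ are finite.
\item[(ii)] We have $\lim^j_{U\supsetneq E}H^i_\m(N(U))=0$ for $j\geq1$, and there is an exact sequence
$$
0\to H^z_\m(H^E)\otimes\Lambda^{i-z}_E(N)\to H^i_\m(N(E))\to\lim{}_{U\supsetneq E}\,H^i_\m(N(U))\to0.
$$
\item[(iii)] $H^i_\m(N(E))$ has a natural finite filtration by $H^V$-submodules with associated graded module
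$$\bigoplus_{E\subset U\subset V}H^{\rk U}_\m(H^U)\otimes\Lambda^{i-\rk U}_U(N).$$
\end{enumerate}
\end{thm}

The tensor products are $H^V$-modules through a choice of complement, as in (T3). The module $H^z_\m(H^E)$ is dual to the suspension $\Sigma^zH^E$, so its top degree is $-z$. Three lemmas precede the proof.

\begin{lem}\label{idem}
For $U,E\subset V$ there is an isomorphism $N(U)(E)\cong N(U+E)$, natural in $U$. It carries the canonical map $N(U)\to N(U)(E)$ to the map $N(U)\to N(U+E)$.
\end{lem}

\begin{proof}
By (T1), $N(U)(E)$ is the component of $T_{E\oplus U}N$ belonging to the addition map $E\oplus U\to V$. Apply (T2) to the surjection $E\oplus U\to E+U$.
\end{proof}

\begin{lem}\label{depthlem}
For all $i$ and $E\subset V$ we have $\depth\omega^i(N(E))\geq\rk E$.
\end{lem}

\begin{proof}
Put $z=\rk E$. By (T3) and the K\"unneth formula,
$$\omega^i(N(E))\cong\Sigma^zH^E\otimes\omega^{i-z}(\Fix_EN).$$
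This module is free over a polynomial subalgebra of $H^E$ on $z$ generators.
\end{proof}

\begin{lem}\label{support}
Let $C$ be a bounded complex in $H^V\fgu$ and let $E\subset V$. Suppose that, for every subgroup $Y\subset V$ of order $p$ with $Y\not\subset E$, the complex $C(Y)$ and all the complexes $H^i_\m(C^\bullet(Y))$ are acyclic. Then the cohomology of $C$ and the homology of each complex $\omega^i(C^\bullet)$ have dimension $\leq\rk E$.
\end{lem}

\begin{proof}
By (T4), $C$ and $C(Y)$ become isomorphic after inverting $S_Y$. The same holds for $\omega^i(C^\bullet)$ and $\omega^i(C^\bullet(Y))$, because $\Ext_R(-,R)$ commutes with localization. So a prime $\q\subset R$ in the support of one of the modules in question meets $S_Y$ for every $Y\not\subset E$.

Let $U\subset V$ be the common kernel of the linear forms in $\q$. Then $U$ contains no such $Y$, so $U\subset E$. Since $\q$ contains all linear forms vanishing on $U$, we get $\dim R/\q\leq\rk U\leq\rk E$.
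\end{proof}

\begin{proof}[Proof of Theorem \ref{overV}]
We verify the hypotheses of Lemma \ref{key} for $C=K_E(N)$. The term $C^s$ is a sum of modules $N(U)$ with $\rk U=z+s$, so (a) follows from Lemma \ref{depthlem}.

Let $Y\not\subset E$ have order $p$, and let $\Theta$ be the identity functor or $H^i_\m$. By Lemmas \ref{idem} and \ref{steinberg}(iii), $\Theta(C^\bullet(Y))$ is the complex $K_E$ of the functor $U\mapsto\Theta N(U+Y)$. The map $U\mapsto U+Y$ from $\{U\supsetneq E\}$ to $\{U\supset E+Y\}$ is left adjoint to the inclusion, and its target has the initial object $E+Y$. By Lemma \ref{change}(ii), $\Theta(C^\bullet(Y))$ is acyclic. Lemma \ref{support} now gives (b), and it shows that $\dim H^j(C)\leq z$.

By Lemma \ref{idem} the map $C\to C(E)$ is an isomorphism. Exactness of $T_E$ and (T3) therefore give
$$H^j(C)\cong H^j(C)(E)\cong H^E\otimes\Lambda^j_E(N).$$
This module has dimension at most $z$, so $\Lambda^j_E(N)$ is finite. This proves (i) and hypothesis (c). By Lemma \ref{steinberg}, the conclusion of Lemma \ref{key} is statement (ii).

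For (iii) let $\Gamma_s$ be the limit of $H^i_\m(N(U))$ over the subgroups $U\supset E$ of rank at least $s$. Then $\Gamma_z=H^i_\m(N(E))$, and $\Gamma_s=0$ for $s>\rk V$. To lift an element of $\Gamma_{s+1}$ to $\Gamma_s$, we must choose for each $U$ of rank $s$ a preimage of the induced element of $\lim_{U'\supsetneq U}H^i_\m(N(U'))$. These choices are independent of each other, and they are possible by (ii). Hence $\Gamma_s\to\Gamma_{s+1}$ is onto, with kernel
$$\bigoplus_{U\supset E,\ \rk U=s}H^s_\m(H^U)\otimes\Lambda_U^{i-s}(N).$$
The kernels of the maps $\Gamma_z\to\Gamma_s$ form the required filtration.
\end{proof}

\section{Local cohomology and the algebraic centralizer decomposition}\label{secmain}

Throughout this section $A\in\CK$ is connected and noetherian and $M\in A\fgu$. An object of $\CF(A)$ is a pair $(E,\phi)$ with $E\in\CI^\times$ and $\phi:A\to H^E$ a finite $\CK$-map. A morphism $(E,\phi)\to(E',\phi')$ is a monomorphism $j:E\to E'$ with $j^*\phi'=\phi$. We put $\Phi_M(E,\phi)=M(\phi)$ and define $L^j(M)$ as in the introduction.

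\begin{thm}\label{main}
For every $i\geq0$ there is a natural exact sequence of $A$-modules
$$
0\lra L^{i-1}(M)\lra H^i_\m(M)\lra\lim{}_{\CF(A)}\,H^i_\m(\Phi_M)\lra0,
$$
and $\lim^j_{\CF(A)}H^i_\m(\Phi_M)=0$ for all $j\geq1$.
\end{thm}

A \emph{chart} for $A$ consists of a connected noetherian $B\in\CK$ concentrated in even degrees and finite $\CK$-maps $\alpha:B\to A$ and $\beta:B\to H^V$, such that $H^V$ is free over $B$. We will recall below that charts always exist.

Given a chart, put $\wM=H^V\otimes_BM\in H^V\fgu$. Let $\beta_E$ be the composite of $\beta$ with restriction to $E\subset V$. By (T1),
\begin{equation}\label{basechange}
\wM(E)\cong H^V\otimes_{B(\beta_E)}T_E(M;\beta_E)\cong\bigoplus_{\phi\alpha=\beta_E}H^V\otimes_{B(\beta_E)}M(\phi).
\end{equation}
So the finite modules $\Lambda^j_E(\wM)$ are computed from the centralizers $M(\phi)$ and the maps between them. We write $P(-)$ for Poincar\'e series and put $q(t)=P(H^V\otimes_B\fp)$.

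\begin{thm}\label{hochster}
For every chart and every $i\geq0$, the module $H^V\otimes_BH^i_\m(M)$ has a natural finite filtration with associated graded module
$$\bigoplus_{E\subset V}H^{\rk E}_\m(H^E)\otimes\Lambda_E^{i-\rk E}(\wM).$$
In particular, as Laurent series in $t^{-1}$,
$$
P(H^i_\m(M))=\frac1{q(t)}\sum_{E\subset V}\frac{P(\Lambda_E^{i-\rk E}(\wM))}{(t-1)^{\rk E}} .
$$
\end{thm}

\begin{proof}
Since $H^V$ is finite and free over $B$, we have $H^V\otimes_BH^i_\m(M)\cong H^i_\m(\wM)$. Apply Theorem \ref{overV}(iii) to $\wM$ and the trivial subgroup. For $E$ of rank $z$ we have $P(H^z_\m(H^E))=t^{-z}(1-t^{-1})^{-z}=(t-1)^{-z}$.
\end{proof}

Theorem \ref{main} is not a formal consequence of this, because the decomposition does not commute with base change. Its proof uses a special chart.

Let $R_l\subset H^V$ be the algebra of $p^l$-th powers of elements of $R$, and let $D=R_l^{\Gl(V)}$. This is a polynomial algebra, generated by powers of the Dickson invariants, and $H^V$ is free over it. By a theorem of Lannes \cite[Appendix]{bz}, for suitable $V$ and $l$ there is a finite $\CK$-map $D\to A$. This is the \emph{Dickson chart}.

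The functor $T_W$ commutes with Frobenius powers and with invariants, so
$$T_WD=\Map_{\Gl(V)}(\Hom(W,V),R_l)$$
(see \cite[Chapter 3]{schwartz} and \cite{dwk}). We need two consequences.

\smallskip\noindent
(D1) Every $\CK$-map $D\to H^W$ is induced by a homomorphism $W\to V$. Two homomorphisms induce the same map if and only if they have the same kernel, and the map is finite if and only if this kernel is trivial. So there is exactly one finite map $\delta_W:D\to H^W$ if $\rk W\leq\rk V$, and there is none otherwise.

\smallskip\noindent
(D2) For $E\subset V$, the algebra $D(\delta_E)\subset H^V$ consists of the elements of $R_l$ that are invariant under the pointwise stabilizer of $E$. It is polynomial \cite{dwk}, so $H^V$ is free over it. By \eqref{basechange}, $\wM(E)$ is therefore, as a $D$-module, a finite sum of shifted copies of $M(\delta_E)$, one of them unshifted.

\begin{proof}[Proof of Theorem \ref{main}]
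For $E\in\CI$ let $\hM(E)$ be the sum of the $M(\phi)$ over all finite $\phi:A\to H^E$. This is a functor on $\CI$ with $\hM(0)=M$. Put $C=K(\hM)$. By Lemmas \ref{steinberg} and \ref{change}(i), $H^i(C)=L^{i-1}(M)$, and the theorem asserts the exactness of
$$0\to H^i(C)\to H^i_\m(C^0)\to H^i_\m(C^1)\to\cdots.$$
We verify the hypotheses of Lemma \ref{key} with $z=0$ over the polynomial algebra $D$ of a Dickson chart. The maps constructed in that lemma are then $A$-linear and natural, since $C$ is a natural complex of $A$-modules.

A map $A\to H^E$ is finite if and only if its restriction to $D$ is finite. By (T1) we may thus assume that $A=D$. Then $\hM(E)=M(\delta_E)$ for $\rk E\leq\rk V$, and $\hM(E)=0$ otherwise. In particular $C$ is bounded.

\emph{Step 1: hypothesis (a).} Let $E\subset V$ have rank $s$. By Lemma \ref{steinberg}(i) and (D2), $C^s$ is a $D$-linear summand of a finite sum of copies of $\wM(E)$. Lemma \ref{depthlem} gives $\depth\omega^i(C^s)\geq s$.

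\emph{Step 2: the complex $T_Y(C;\lambda)$.} Let $Y\subset V$ have order $p$ and put $\lambda=\delta_Y$. We claim that $\Theta\,T_Y(C;\lambda)$ is acyclic for every additive functor $\Theta$ on $D(\lambda)$-modules. By Lemma \ref{steinberg}(iii), this is the complex $K$ of the functor $E\mapsto\Theta\,T_Y(\hM(E);\lambda)$.

By (T1), $T_Y(\hM(E);\lambda)$ is the sum of the components $T_{Y\oplus E}(M;\chi)$ for which $\chi:D\to H^{Y\oplus E}$ restricts to finite maps on both $Y$ and $E$. By (D1) these $\chi$ correspond to the subgroups $Z\subset Y\oplus E$ with
$$Z\cap Y=0,\qquad Z\cap E=0,\qquad\rk\,(Y\oplus E)/Z\leq\rk V.$$
Let $\CC$ be the category of such pairs $(E,Z)$ with $E\neq0$. Its morphisms are the monomorphisms $j:E\to E'$ with $(\id\oplus j)^{-1}Z'=Z$.

Let $\CJ$ be the category of monomorphisms $u:Y\to U$ with $\rk U\leq\rk V$, whose morphisms are the monomorphisms under $Y$. It has the initial object $\id_Y$. Define a functor $G$ from $\CJ$ to $D(\lambda)$-modules by $G(U,u)=M(\delta_U)$, where $D(\lambda)$ acts through $u$. Define $\sigma:\CC\to\CJ$ by $\sigma(E,Z)=(Y\oplus E)/Z$. By (T2), the quotient maps induce isomorphisms
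$$T_{Y\oplus E}(M;\chi)\cong G\sigma(E,Z),$$
which are $D(\lambda)$-linear and natural on $\CC$.

The functor $\sigma$ has the right adjoint
$$\tau(U,u)=\bigl(U,\ \ker(u+\id:Y\oplus U\to U)\bigr).$$
Indeed, the morphisms $\sigma(E,Z)\to(U,u)$ and the morphisms $(E,Z)\to\tau(U,u)$ both correspond to the homomorphisms $j:E\to U$ with $\ker(u+j)=Z$. Such a $j$ is injective because $Z\cap E=0$.

By both parts of Lemma \ref{change}, the functor $E\mapsto\Theta\,T_Y(\hM(E);\lambda)$ has no higher limits on $\CI^\times$, and the canonical map from $\Theta G(\id_Y)=\Theta M(\lambda)$ to its limit is an isomorphism. Since $\Theta M(\lambda)$ is the value at $E=0$, the claim follows.

\emph{Step 3: hypotheses (b) and (c).} Put $\widetilde C=H^V\otimes_DC$. By \eqref{basechange},
$$\widetilde C(Y)=H^V\otimes_{D(\lambda)}T_Y(C;\lambda).$$
Step 2 shows that $\widetilde C(Y)$ and all the complexes $H^i_\m(\widetilde C^\bullet(Y))$ are acyclic, for every $Y$ of order $p$. By Lemma \ref{support} with $E=0$, the cohomology of $\widetilde C$ and the homology of each $\omega^i(\widetilde C^\bullet)$ are finite. As a complex of $D$-modules, $C$ is a direct summand of $\widetilde C$. So (b) and (c) hold for $C$.
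\end{proof}

The first corollary contains Theorems 3.1 and 4.1 of \cite{not}.

\begin{cor}\label{vanishing}
Let $i\geq0$.
\begin{enumerate}
\item[(i)] $H^i_\m(M)=0$ if and only if $L^{i-1}(M)=0$ and $H^i_\m(M(\phi))=0$ for all $(E,\phi)\in\CF(A)$.
\item[(ii)] If $H^i_\m(M)\neq0$, then $\dim\omega^i(M)$ is the largest rank of a group $E$, possibly trivial, such that $H^i_\m(M(\phi))\neq0$ for some finite $\phi:A\to H^E$. This rank is at most $i$.
\item[(iii)] If $H^i_\m(M)$ is finite, then it is isomorphic to $L^{i-1}(M)$. In particular it vanishes in negative degrees.
\end{enumerate}
\end{cor}

\begin{proof}
Use a Dickson chart. Call $U\subset V$ \emph{active} if $\Lambda_U^{i-\rk U}(\wM)\neq0$. Active subgroups have rank at most $i$. By Theorem \ref{overV}(iii), $H^i_\m(\wM(E))\neq0$ if and only if $E$ lies in an active subgroup. By (D2) and (T1), this is equivalent to $H^i_\m(M(\phi))\neq0$ for some finite $\phi:A\to H^E$.

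If $H^i_\m(M)=0$, there is no active subgroup, so all $H^i_\m(M(\phi))$ vanish. Together with Theorem \ref{main} this proves (i). By Theorem \ref{hochster}, $\dim\omega^i(M)$ is the largest rank of an active subgroup, which proves (ii). Statement (iii) follows from (ii) and Theorem \ref{main}.
\end{proof}

The second corollary does not mention centralizers at all.

\begin{cor}\label{degrees}
For all $i$ and $j$, the module $H^j_\m(\omega^i(M))$ vanishes in positive degrees. Consequently:
\begin{enumerate}
\item[(i)] The function $k\mapsto\dim_{\fp}H^i_\m(M)^{-k}$ agrees with a single quasi-polynomial for all $k\geq1$.
\item[(ii)] Let $\fp[y_1,\dots,y_n]\to A$ be a finite map of graded algebras, where the $y_a$ have positive even degrees $d_1\geq\dots\geq d_n$. For $i\leq n$, the module $\omega^i(M)$ is generated over $\fp[y_1,\dots,y_n]$ in degrees $\leq d_1+\dots+d_i$.
\end{enumerate}
\end{cor}

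\begin{proof}
Choose a chart. By Theorem \ref{hochster}, $\omega^i(\wM)$ has a finite filtration with quotients of the form $\Sigma^zH^E\otimes\Lambda^\vee$. Here $z=\rk E$, and $\Lambda^\vee$ is the dual of a finite unstable module, so it lies in degrees $\leq0$. The only non-zero local cohomology module of such a quotient is $\Sigma^zH^z_\m(H^E)\otimes\Lambda^\vee$, which also lies in degrees $\leq0$. Hence $H^j_\m(\omega^i(\wM))$ vanishes in positive degrees. The first assertion follows, because $M$ is a $B$-linear summand of $\wM$.

Put $N=\omega^i(M)$. The Hilbert function of $N$ differs from its Hilbert quasi-polynomial at $k$ by $\sum_j(-1)^j\dim H^j_\m(N)^k$ \cite[Theorem 4.4.3]{bh}. This proves (i).

For (ii), the Koszul homology of $N$ is finite. So tensoring the Koszul complex of $N$ with the \v Cech complex gives a spectral sequence
$$H_a(y;H^j_\m(N))\Longrightarrow H_{a-j}(y;N).$$
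Thus $N/(y)N$ is built from subquotients of the modules $H_j(y;H^j_\m(N))$ with $j\leq\dim N\leq i$. These lie in degrees $\leq d_1+\dots+d_j$.
\end{proof}

\begin{rem}
Finite generation of $M$ cannot be omitted from Theorem \ref{main}. Take $p=2$, $A=H^{\Z/2}$ and $M=A\otimes F(1)$, where $F(1)$ is the free unstable module on a class of degree one. Since $T_{\Z/2}F(1)=F(1)\oplus\mathbb F_2$, we get $L^0(M)\cong A$. This is not a torsion module, so it does not embed in $H^1_\m(M)$.
\end{rem}

\section{Local cohomology and group cohomology}\label{secgroups}

Let $G$ be a compact Lie group containing an element of order $p$, and put $A=H^*(BG)$, with coefficients in $\fp$. Then $\CF(A)$ is equivalent to Quillen's category $\CF_p(G)$ of non-trivial elementary abelian $p$-subgroups, and $\Phi_A$ corresponds to $E\mapsto H^*(BC_G(E))$ \cite{lannes,dwdec}. All the modules $L^j(A)$ vanish \cite{jm}. We abbreviate $H^i_\m(H^*(BG))$ to $\mathcal H^i(G)$.

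\begin{thm}\label{groups}
Let $G\subset U(n)$ be as above and let $i\geq0$.
\begin{enumerate}
\item[(i)] $\mathcal H^i(G)\cong\lim_{\CF_p(G)}\mathcal H^i(C_G(E))$, and the higher limits vanish.
\item[(ii)] $\mathcal H^i(G)=0$ if and only if $\mathcal H^i(C_G(E))=0$ for all $E\in\CF_p(G)$.
\item[(iii)] If $\mathcal H^i(G)\neq0$, then $\dim\mathcal H^i(G)^{-k}$ is given for all $k\geq1$ by a non-zero quasi-polynomial in $k$. Its degree is $\max\{\rk E:\mathcal H^i(C_G(E))\neq0\}-1$.
\item[(iv)] If $\mathcal H^i(G)\neq0$, then it is non-zero in some degree $\geq-i(2n-i+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements (i)--(iii) follow from Theorem \ref{main} and Corollaries \ref{vanishing} and \ref{degrees}(i), since $L^{i-1}(A)=0$. The algebra $A$ is finite over $H^*(BU(n))$, whose generators have degrees $2n,2n-2,\dots,2$ \cite{quillen}. So $\mathcal H^i(G)\neq0$ forces $i\leq n$, and (iv) follows from Corollary \ref{degrees}(ii).
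\end{proof}

For finite groups, (i) can also be obtained from the transfer arguments of \cite{jm}. The bound in (iv) is attained for $G=U(n)$ and $i=n$.

The embedding $G\subset U(n)$ also provides a chart. Take $B=H^*(BU(n))$, and let $V$ be the group of diagonal matrices of order dividing $p$. Then $q(t)=\prod_{k=1}^n(1-t^{2k})/(1-t)$, and \eqref{basechange} becomes
$$
\widetilde A(E)\cong\bigoplus_\rho H^V\otimes_{H^*(BC_{U(n)}(E))}H^*(BC_G(\rho E)).
$$
The sum runs over the conjugacy classes of homomorphisms $\rho:E\to G$ that are conjugate in $U(n)$ to the inclusion of $E$. Theorem \ref{hochster} computes the Poincar\'e series of every $\mathcal H^i(G)$ from this diagram, also when $G$ is a $p$-group.

It is tempting to avoid the chart and to use the subgroups of $G$ lying above the center, as in Theorem \ref{overV}(ii). This fails.

\begin{exa}\label{dihedral}
Let $p=2$ and let $G$ be dihedral of order $8$. Two elementary abelian subgroups $V_1,V_2$ properly contain the center. They are self-centralizing and not conjugate, and each has Weyl group $\Z/2$. Over the resulting category,
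$$\lim{}^j\,\mathcal H^2(C_G(-))=\bigoplus_{a=1,2}H^j(\Z/2;H^2_\m(H^{V_a})).$$
This is non-zero for every $j$, since $H^2_\m(H^{V_a})$ is one-dimensional in degree $-2$. So the vanishing statement of Theorem \ref{overV}(ii) has no such analogue.

Neither has the embedding. For $j\geq1$ the module $\lim^jH^*(BC_G(-))$ is a sum of two polynomial algebras on one generator, so its first local cohomology is non-zero. But $\mathcal H^{j+2}(G)=0$, because $H^*(BG)$ has dimension two.
\end{exa}

Theorem \ref{main} can also be read in the other direction, to bound higher limits by local cohomology. Let $X$ be a closed smooth $G$-manifold and $M=H^*_G(X)$. The centralizers are then the modules $H^*_{C_G(E)}(X^E)$, by Lannes' theory (see \cite{henn}). The following result makes Henn's finiteness theorem effective in this case.

\begin{thm}\label{effective}
For all $j\geq-1$, the module $L^j(H^*_G(X))$ vanishes in degrees $\geq\dim X-\dim G-j$.
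\end{thm}

\begin{proof}
By Symonds' theorem \cite[Theorem 0.1]{sy1}, $H^i_\m(H^*_G(X))$ vanishes in degrees $>\dim X-\dim G-i$. By Theorem \ref{main}, $L^j(H^*_G(X))$ embeds in this module for $i=j+1$.
\end{proof}

When $X$ is a point, this recovers the vanishing theorem of Jackowski and McClure. The bound is sharp. If $\Z/2$ acts linearly on $S^d$, $d\geq1$, with exactly two fixed points, then $L^0\cong H^*(\mathbb RP^{d-1})$ is non-zero in degree $d-1$.

\section{Local cohomology and polynomial invariants}\label{secinv}

Let $W\neq0$ be a finite dimensional $\fp$-vector space and let $G\subset\Gl(W)$. We give the generators of $\fp[W]$ degree two, so that $A=\fp[W]^G$ is an unstable algebra. We have $T_EA=\Map_G(\Hom(E,W),\fp[W])$ \cite{dwk}. Hence the objects of $\CF(A)$ are represented by the non-zero subspaces $U\subset W$, and the centralizers are the rings $\fp[W]^{G_U}$, where $G_U$ is the pointwise stabilizer of $U$.

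\begin{thm}\label{invariants}
For every $i\geq0$,
$$H^i_\m(\fp[W]^G)\cong\lim{}_{\CF(A)}\,H^i_\m(\fp[W]^{G_U}),$$
and the higher limits vanish. The left hand side is zero if and only if $H^i_\m(\fp[W]^{G_U})=0$ for all $U\neq0$. Its Hilbert function is quasi-polynomial in all negative degrees, and it vanishes in all other degrees.
\end{thm}

\begin{proof}
We have $H^0_\m(A)=0$, since $A$ is a domain of positive dimension. For $i\geq1$, Symonds' regularity theorem \cite[Theorem 0.1]{sy2} shows that $H^i_\m(A)$ lies in negative degrees. The module $L^{i-1}(A)$ lies in non-negative degrees and embeds in $H^i_\m(A)$, so it is zero. Now apply Theorem \ref{main} and Corollaries \ref{vanishing} and \ref{degrees}.
\end{proof}

Considering only the first non-zero module gives the depth formula of \cite[Theorem 6.1]{not}, one inequality of which is due to Kemper \cite{kemper} and Smith.

\end{document}
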